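\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\bN}{\mathbf N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A short proof of the explosion theorem for pruned L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Delmas attached to a critical branching mechanism $\psi$ a
decreasing process of L\'evy trees, whose mechanism at time $\theta$ is
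$\psi(\cdot+\theta)-\psi(\theta)$. They found the law of the time $A$ at
which the total mass becomes finite, and showed that from time $A$ on the
process is distributed as the pruning of an infinite tree. We give a short
proof of this theorem, with no additional assumption on $\psi$. The main
observation is that restricting to the event that the tree is finite at a
given time merely translates the time parameter of the process. The
infinite tree is then identified by one application of the compensation
formula.
\end{abstract}

\maketitle

\section{Introduction}

The genealogy of a continuous state branching process (CB) with branching
mechanism $\psi$ is described by a L\'evy continuum random tree. In the
critical and sub-critical cases, this tree is coded by the exploration
process of Le Gall and Le Jan \cite{LGLJ}; see the monograph \cite{DLG}.
Abraham, Delmas and Voisin \cite{ADV} showed that cutting the tree at
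suitable random marks, with intensity $\theta$, leaves a L\'evy tree with
mechanism
\[
\psi_\theta(\lambda)=\psi(\lambda+\theta)-\psi(\theta).
\]

For critical $\psi$, Abraham and Delmas \cite{AD} extended the resulting
process $(\rho^\theta)$ to negative $\theta$, where the trees are
super-critical. Write $\sigma_\theta$ for the mass of $\rho^\theta$, and
$\cR_\theta=(\rho^{\theta+\gamma},\gamma\ge0)$ for the process seen from
time $\theta$. Let $\bar\theta\ge 0$ solve
$\psi(\bar\theta)=\psi(\theta)$. Their main result
\cite[Theorems 6.5, 6.7 and 8.1]{AD} concerns the explosion time
$A=\inf\{\theta:\sigma_\theta<\infty\}$ under the excursion measure $\bN$.
It states that
\[
\bN[A>\theta]=\bar\theta-\theta,
\]
that given $A=\theta$ the process $\cR_A$ is a size-biased version of
$\cR_{\bar\theta}$, and that this is also the law of an infinite L\'evy
tree pruned from time $\bar\theta$ on. We prove all these statements,
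including the case where $A$ is the left end of the time interval
(Theorems \ref{theo:A}, \ref{theo:RA} and \ref{theo:id}).

The theorem has discrete counterparts, due to Aldous and Pitman \cite{AP}
and to Abraham, Delmas and He \cite{ADHe}. He and Winkel \cite{HW} derived
a version for forests from the discrete result through an invariance
principle. Under Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$,
Abraham, Delmas and Hoscheit \cite{ADHo} computed the compensator of the
time-reversed process, and thereby described $A$ as the first time an
infinite tree is grafted. Li \cite{Li14} obtained the law of the explosion
time for path-valued branching processes, and Bi and He \cite{BH} treated
more general families of mechanisms.

The central step in \cite{AD} is the computation of the conditional law of
$\sigma_q$ given $\rho^r$, for $q\le r$. There, the trees are truncated,
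the special Markov property and a Girsanov formula are each applied in
both directions, and the truncation is then removed. We show that this
computation is not needed. By the classical duality for branching
processes, $\cR_q$ restricted to $\{\sigma_q<\infty\}$ is distributed as
$\cR_{\bar q}$. This is an identity between processes, so we may wait for a
time $r-q$ on both sides:
\begin{equation}\label{eq:intro}
\bN[F(\cR_r);\,\sigma_q<\infty]=\bN[F(\cR_{r+\bar q-q})].
\end{equation}
Taking $r=0$ gives the law of $A$, and taking increments in $q$ gives the
law of $\cR_A$. A second simplification concerns the infinite tree. We use
the Bismut decomposition before pruning rather than after, so that the law
of the pruned spine never has to be computed.

Several ingredients come from earlier work. Duality already plays a role
in \cite{AP,ADHe}. The case $r=q$ of \eqref{eq:intro} is Lemma 6.2 of
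\cite{AD}, for which we give a direct proof, and the idea of varying $q$ is
also in \cite{AD}. Infinite trees cut at a random point of the spine are
used for other conditionings in \cite{AD26}. We take from \cite{AD} the
definition of the objects and none of its results.

Section \ref{sec:crt} collects the facts on (sub)critical trees that we
use. The proof occupies Sections \ref{sec:process} and \ref{sec:infinite}.
Section \ref{sec:exist} is not part of that proof: it checks that the
process exists, so that the reader need not rely on \cite{AD} even for
this point.

\section{L\'evy trees and their pruning}\label{sec:crt}

\subsection{The branching mechanism}
We fix a critical mechanism of infinite variation,
\[
\psi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}
(\e^{-\lambda\ell}-1+\lambda\ell)\,\Pi(d\ell),
\]
where $\beta\ge0$, $\int(\ell\wedge\ell^2)\,\Pi(d\ell)<\infty$, and either
$\beta>0$ or $\int_{(0,1)}\ell\,\Pi(d\ell)=\infty$. Grey's condition is not
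assumed. Let $\Theta'=\{\theta\in\R:\psi(\theta)<\infty\}$, and suppose as
in \cite{AD} that $\theta_\infty=\inf\Theta'<0$. Let $\Theta$ be the set of
$\theta\in\Theta'$ for which $\psi_\theta$ is conservative, meaning that
the corresponding CB stays finite at all times. Then
$(\theta_\infty,\infty)\subset\Theta\subset\Theta'$.

Let $\psi^{-1}$ be the inverse of $\psi$ on $[0,\infty)$. For
$\theta\in\Theta'$ we put
\[
\bar\theta=\psi^{-1}(\psi(\theta)),\qquad g(\theta)=\bar\theta-\theta,
\]
and at $\theta_\infty$ we define both as limits. The function $g$ is
continuous and vanishes on $[0,\infty)$. On $(\theta_\infty,0)$ it is
smooth, with $g'(\theta)=\psi'(\theta)/\psi'(\bar\theta)-1<0$. By monotone
convergence, $g(\theta_\infty)<\infty$ if and only if
$\theta_\infty\in\Theta'$.

\subsection{The exploration process}
Our reference is \cite[Chapter 1 and Section 3.1]{DLG}. For $u\ge0$, let
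$\N^{\psi_u}$ be the excursion measure of the exploration process $\rho$
with mechanism $\psi_u$, and let $\N=\N^\psi$. The process $\rho$ is
c\`adl\`ag, with values in the finite measures on $\R_+$. Its duration
$\sigma\in(0,\infty)$ is the mass of the tree. Each $t\in[0,\sigma]$ is an
individual, whose lineage is a segment of length $H_t$. The measure
$\rho_t$ and its dual $\eta_t$ give the intensities of the subtrees to the
right and to the left of this lineage. The atoms of $\rho_t+\eta_t$ are the
\emph{nodes} of the lineage, and their masses are the node sizes.

For $u\ge0$ we have
\begin{equation}\label{eq:esscher}
\N[1-\e^{-\psi(u)\sigma}]=u
\qquad\text{and}\qquad
\N^{\psi_u}=\e^{-\psi(u)\sigma}\,\N .
\end{equation}
These are the first passage formula and the Esscher transform for the
underlying L\'evy process (for the latter, see also
\cite[Lemma 1.6]{AD08}). In particular, $\N$ has infinite total mass and
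$\N[\sigma>\varepsilon]<\infty$ for $\varepsilon>0$.

The mass below level $a>0$ is a.e.\ positive and satisfies
\[
S_a:=\Leb\{t\in[0,\sigma]:H_t\le a\}=\int_0^aZ_b\,db,
\]
where $Z_b$ is the local time of $H$ at level $b$. We take for $Z_b$ the
left derivative of $S$ at $b$.

For a Borel set $B\subset[0,\sigma]$, let $\rho[B]$ be the process $\rho$
observed only during $B$:
\[
\rho[B]_t=\rho_{C(t)},\qquad
C(t)=\inf\{s:\Leb(B\cap[0,s])>t\},\qquad \rho_\infty=0 .
\]
If $B_n\uparrow B$ up to a null set, the corresponding time changes
decrease to $C$. Hence
\begin{equation}\label{eq:cv}
\rho[B_n]_t\longrightarrow\rho[B]_t\qquad\text{for every }t\ge0 .
\end{equation}
The tree truncated at level $a$ is $\pi_a\rho=\rho[\{H\le a\}]$. By
\eqref{eq:cv}, $\rho$ is determined by its truncations.

\subsection{Pruning}\label{sec:pruning}
Given $\rho$, we place marks on the tree, each with a positive date. The
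marks on the skeleton form a Poisson measure with intensity $2\beta$ per
unit of length and per unit of date. Independently, each node of size
$\ell$ gets one mark, whose date is exponential with parameter $\ell$. See
\cite{ADV} for the construction by means of a L\'evy snake. This rule does
not involve $u$, so \eqref{eq:esscher} also holds for marked excursions,
for which we keep the same notation.

For $\theta\ge0$, let $B_\theta$ be the set of individuals whose lineage
has no mark of date at most $\theta$. We set
\[
\rho^\theta=\rho[B_\theta],\qquad R_\theta=(\rho^{\theta+\gamma},\gamma\ge0),
\]
and we denote by $Q_u$ the law of $R_0$ under $\N^{\psi_u}$. The pruning
theorem \cite[Theorem 1.1]{ADV}, together with the lack of memory of the
dates, states that
\begin{equation}\label{eq:pruning}
R_s\text{ has law }Q_{u+s}\text{ under }\N^{\psi_u},\qquad u,s\ge0 .
\end{equation}

Given $\rho$, the mean number of marks of date at most $\theta$ on the
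lineage of $t$ is bounded by
$\theta\langle\rho_t+\eta_t,1\rangle<\infty$. So for a.e.\ $t$ these dates
do not accumulate, and $B_{\theta'}\uparrow B_\theta$ up to a null set as
$\theta'\downarrow\theta$. By \eqref{eq:cv}, the maps
$\theta\mapsto(\pi_a\rho^\theta)_t$ are right-continuous.

\subsection{The infinite tree and the Bismut decomposition}
A forest of size $y$ consists of the atoms of a Poisson measure with
intensity $\ind_{[0,y]}(z)\,dz\,\N$, ordered by $z$. The \emph{marked
infinite tree} is a spine $[0,\infty)$ to which the following items are
attached, at the points of a homogeneous Poisson process:
\begin{itemize}
\item at rate $\ell\,\Pi(d\ell)\ind_{[0,1]}(v)\,dv$, a node of size $\ell$,
carrying a mark with exponential date of parameter $\ell$, a marked forest
of size $v\ell$ on the right and one of size $(1-v)\ell$ on the left, all
three independent;
\item at rate $\beta\N$ on each side, a marked tree;
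\item at rate $2\beta\,d\theta$, a mark of date $\theta>0$.
\end{itemize}
This is the tree of \cite[Section 7.3]{AD}. Keeping only the part $[0,h)$
of the spine, with the items attached to it, gives an ordered tree of
finite mass. Let $\cK_h$ be its marked exploration process. It visits the
left subtrees going up, reaches the top of the spine at a time $t_h$, and
visits the right subtrees going down.

The Bismut decomposition states that, for every measurable $G\ge0$ and with
$\omega$ denoting the marked excursion,
\begin{equation}\label{eq:bismut}
\N\Bigl[\int_0^\sigma G(\omega,t)\,dt\Bigr]
=\int_0^\infty\E[G(\cK_h,t_h)]\,dh .
\end{equation}
Without marks, this is due to Duquesne and Le Gall; see
\cite[Lemma 3.4]{DLG05}. Its ingredients are in \cite{DLG} and do not
require Grey's condition: Proposition 3.1.3 there gives the law of
$(\rho_t,\eta_t)$, the Markov property and Lemma 4.2.4 give the right
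subtrees, and time reversal (Corollary 3.1.6) gives the left ones. Marking
the trees on both sides by the rule of Section \ref{sec:pruning} yields
\eqref{eq:bismut}.

\section{The tree-valued process and its explosion}\label{sec:process}

\subsection{Definition}
A possibly infinite tree $T$ is given by a compatible family of truncations
$(\pi_aT,a>0)$. Let $\cW$ be the space of families $(T^\gamma,\gamma\ge0)$
of such trees. Let $\cH_a$ be generated by the coordinates
$(\pi_aT^\gamma)_t$, $\gamma,t\ge0$, and endow $\cW$ with
$\bigvee_a\cH_a$. On $\cW$, the variables $Z_a$, $S_a$ and
$\sigma=\lim_{a\to\infty}S_a$ refer to the first tree $T^0$. From now on,
$F$ is a nonnegative measurable function on $\cW$.

For $u\ge0$, \eqref{eq:esscher} gives
\begin{equation}\label{eq:Qu}
Q_u=\e^{-\psi(u)\sigma}\,Q_0 .
\end{equation}
For negative $q\in\Theta$, the law $Q_q$ of the pruned super-critical tree
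is defined by
\begin{equation}\label{eq:Qq}
Q_q=\e^{g(q)Z_a}\,Q_{\bar q}\quad\text{on }\cH_a,\qquad a>0 .
\end{equation}
This is the definition in \cite[Section 5.2]{AD}, with the free parameter
there taken equal to the positive root $g(q)$ of $\psi_q$.

\begin{defi}\label{defi}
The tree-valued process is a process $(\rho^\theta,\theta\in\Theta)$, under
a measure $\bN$, such that $\cR_\theta=(\rho^{\theta+\gamma},\gamma\ge0)$
has law $Q_\theta$ for every $\theta\in\Theta$. We use the version given by
pruning, for which the mass $\sigma_\theta$ of $\rho^\theta$ is
nonincreasing in $\theta$ and the coordinates $(\pi_a\rho^\theta)_t$ are
right-continuous in $\theta$. The explosion time is
\[
A=\inf\{\theta\in\Theta:\sigma_\theta<\infty\}\in[\theta_\infty,0].
\]
\end{defi}

\subsection{Finiteness as a translation of time}

\begin{lem}\label{lem:key}
For $q\in\Theta$ and $r\ge q$,
\[
\bN[F(\cR_r);\,\sigma_q<\infty]=Q_{r+g(q)}[F].
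\]
\end{lem}

\begin{proof}
For $q\ge0$ this is the definition, so let $q<0$. Take $E\in\cH_a$ with
$Q_q[E]<\infty$, and let $K>0$ and $n\ge a$. Averaging \eqref{eq:Qq} over
the levels $b\in[n,n+1]$ gives
\[
Q_q\Bigl[\ind_{E\cap\{S_n\le K\}}\int_n^{n+1}\e^{-g(q)Z_b}\,db\Bigr]
=Q_{\bar q}[E\cap\{S_n\le K\}].
\]
As $n\to\infty$, the events $\{S_n\le K\}$ decrease to $\{\sigma\le K\}$.
On this last event the inner integral tends to $1$, since it lies between
$1-g(q)(S_{n+1}-S_n)$ and $1$. By dominated convergence, and then letting
$K\to\infty$, we get $Q_q[E\cap\{\sigma<\infty\}]=Q_{\bar q}[E]$. Both
$Q_{\bar q}$ and $Q_q$ are $\sigma$-finite on $\cH_1$, because
$0<S_1\le\sigma$ and the density in \eqref{eq:Qq} is finite. The monotone
class theorem therefore gives $\ind_{\{\sigma<\infty\}}Q_q=Q_{\bar q}$.

Thus $\cR_q$ restricted to $\{\sigma_q<\infty\}$ is distributed as
$\cR_{\bar q}$. Shifting both processes by $r-q$ turns the first into
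$\cR_r$ and the second into $\cR_{r+g(q)}$.
\end{proof}

\subsection{Law of the explosion time}

\begin{theo}\label{theo:A}
For every $\theta\in[\theta_\infty,\infty)$,
\[
\bN[A>\theta]=\bar\theta-\theta .
\]
The mass $\bN[A=\theta_\infty]$ is zero if $\theta_\infty\notin\Theta'$,
and infinite otherwise. If $\theta_\infty\in\Theta$, then
\[
\bN[F(\cR_A);\,A=\theta_\infty]=Q_{\bar\theta_\infty}[F],
\]
and in particular
$\bN[1-\e^{-\lambda\sigma_A};\,A=\theta_\infty]
=\psi^{-1}(\lambda+\psi(\theta_\infty))-\bar\theta_\infty$ for
$\lambda\ge0$.
\end{theo}

\begin{proof}
Let $q\in\Theta$, $q\le0$. Lemma \ref{lem:key} with $r=0$, together with
\eqref{eq:Qu}, reads
\begin{equation}\label{eq:cond}
\bN[\sigma_q<\infty\mid\cR_0]=\e^{-\psi(g(q))\sigma_0};
\end{equation}
the conditioning makes sense because $Q_0$ is $\sigma$-finite. By
\eqref{eq:esscher}, $\bN[\sigma_q=\infty]=g(q)$, and this is trivially true
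for $q>0$ as well. As $q\downarrow\theta$ with $q>\theta$, the events
$\{\sigma_q=\infty\}$ increase to $\{A>\theta\}$. This gives the first
formula. The events $\{A>q\}\subset\{\sigma_q=\infty\}$ then have the same
finite measure, so
\begin{equation}\label{eq:events}
\{A\le q\}=\{\sigma_q<\infty\}\quad\bN\text{-a.e.},\qquad q\in\Theta .
\end{equation}

If $\theta_\infty\notin\Theta'$, the right-hand side of \eqref{eq:cond}
tends to $0$ as $q\downarrow\theta_\infty$, and so
$\bN[A=\theta_\infty]=0$. Otherwise $\bN[A>\theta_\infty]$ is finite while
$\bN$ has infinite mass, and so $\bN[A=\theta_\infty]=\infty$. If
$\theta_\infty\in\Theta$, apply \eqref{eq:events} and Lemma \ref{lem:key}
with $r=q=\theta_\infty$. The Laplace transform follows from
\eqref{eq:esscher}.
\end{proof}

\subsection{The process after the explosion time}
For $u>0$, we define the size-biased law
\[
P_u=\psi'(u)\,\sigma\,Q_u=\psi'(u)\,\sigma\e^{-\psi(u)\sigma}\,Q_0 .
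\]
Differentiating the first identity in \eqref{eq:esscher} shows that $P_u$
is a probability measure. By Scheff\'e's lemma, it is continuous in $u$ for
the total variation distance. Its density is minus the derivative in $u$ of
the density of $Q_u$, so that
\begin{equation}\label{eq:mix}
Q_u=Q_v+\int_u^vP_w\,dw,\qquad 0\le u\le v .
\end{equation}

\begin{theo}\label{theo:RA}
For $\theta\in(\theta_\infty,0)$, the conditional law of $\cR_A$ given
$A=\theta$ is $P_{\bar\theta}$, that is,
\[
\bN[F(\cR_A)\mid A=\theta]
=\psi'(\bar\theta)\,\bN\bigl[F(\cR_0)\,\sigma_0\,\e^{-\psi(\theta)\sigma_0}\bigr].
\]
In particular $\bN[\sigma_A<\infty\mid A=\theta]=1$ and, for $\lambda\ge0$,
\[
\bN[\e^{-\lambda\sigma_A}\mid A=\theta]
=\frac{\psi'(\bar\theta)}{\psi'(\psi^{-1}(\lambda+\psi(\theta)))} .
\]
\end{theo}

\begin{proof}
Let $\theta_\infty<p<q\le r\le0$. By \eqref{eq:events}, Lemma
\ref{lem:key} and \eqref{eq:mix},
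\begin{equation}\label{eq:joint}
\bN[F(\cR_r);\,p<A\le q]=Q_{r+g(q)}[F]-Q_{r+g(p)}[F]
=\int_p^qP_{r+g(\theta)}[F]\;|g'(\theta)|\,d\theta .
\end{equation}
Here we first take $F$ bounded and zero on $\{\sigma\le\varepsilon\}$, so
that all terms are finite. The two outer terms are then equal for every
$F$, by monotone convergence.

To replace $r$ by $A$, put $r_n(\theta)=2^{-n}\lceil2^n\theta\rceil$. Split
$(p,q]$ into the intervals on which $r_n$ is constant, and apply
\eqref{eq:joint} to each of them:
\[
\bN[F(\cR_{r_n(A)});\,p<A\le q]
=\int_p^qP_{r_n(\theta)+g(\theta)}[F]\;|g'(\theta)|\,d\theta .
\]
Let $F$ be a bounded continuous function of finitely many coordinates, and
let $n\to\infty$. On the left, $r_n(A)\downarrow A$ and the coordinates are
right-continuous. On the right, $r_n(\theta)+g(\theta)\to\bar\theta$. Both
integrals are against finite measures, so dominated convergence gives
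\[
\bN[F(\cR_A);\,p<A\le q]=\int_p^qP_{\bar\theta}[F]\;|g'(\theta)|\,d\theta .
\]
Such functions $F$ determine finite measures on $\cW$, and
$|g'(\theta)|\,d\theta$ is the law of $A$ on $(\theta_\infty,0)$ by Theorem
\ref{theo:A}. This proves the first assertion. Finally, with
$v=\psi^{-1}(\lambda+\psi(\theta))$, we have
$P_{\bar\theta}[\e^{-\lambda\sigma}]
=\psi'(\bar\theta)\,Q_0[\sigma\e^{-\psi(v)\sigma}]
=\psi'(\bar\theta)/\psi'(v)$.
\end{proof}

\section{The pruned infinite tree and the identity in law}\label{sec:infinite}

Let $u>0$. On the spine of the infinite tree, the marks of date at most $u$
form a Poisson process with rate
\[
2\beta u+\int_{(0,\infty)}(1-\e^{-u\ell})\,\ell\,\Pi(d\ell)=\psi'(u).
\]
Let $\xi_u$ be the height of the lowest one. Pruning at any date
$u+\gamma\ge u$ removes everything attached to $[\xi_u,\infty)$. The
infinite tree pruned from time $u$ on is therefore
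\[
\cR^*_u=R_u(\cK_{\xi_u}),
\]
where $R_u$ is viewed as a function of the marked excursion.

\begin{prop}\label{prop:star}
For every $u>0$, the law of $\cR^*_u$ is $P_u$.
\end{prop}

\begin{proof}
Both $\cK_h$ and the event $\{\xi_u\ge h\}$ depend only on the items
attached to $[0,h)$. Moreover, this event says exactly that $t_h\in B_u$ in
the tree $\cK_h$. Hence
\begin{align*}
\E[F(\cR^*_u)]
&=\psi'(u)\int_0^\infty\E\bigl[\ind_{\{\xi_u\ge h\}}F(R_u(\cK_h))\bigr]\,dh\\
&=\psi'(u)\,\N\bigl[\Leb(B_u)\,F(R_u)\bigr]
=\psi'(u)\,Q_u[\sigma F].
\end{align*}
The first equality is the compensation formula for the Poisson process
along the spine, and the second is \eqref{eq:bismut}. The third is
\eqref{eq:pruning}, since $\Leb(B_u)$ is the mass of $\rho^u$.
\end{proof}

Theorem \ref{theo:RA} and Proposition \ref{prop:star} together give the
identity in law.

\begin{theo}\label{theo:id}
For $\theta\in(\theta_\infty,0)$, the conditional law of $\cR_A$ given
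$A=\theta$ is the law of $\cR^*_{\bar\theta}$.
\end{theo}

We also recover its integrated form \cite[Corollary 8.2]{AD}. For
$u\in(0,\bar\theta_\infty)$, let $\check u$ be the negative solution of
$\psi(\check u)=\psi(u)$.

\begin{cor}
We have
\[
\bN[F(\cR_A);\,A>\theta_\infty]
=\int_0^{\bar\theta_\infty}\E[F(\cR^*_u)]
\Bigl(1-\frac{\psi'(u)}{\psi'(\check u)}\Bigr)du .
\]
\end{cor}

\begin{proof}
By Theorem \ref{theo:A}, $\bN[\bar A<u]=\bN[A>\check u]=u-\check u$. The
derivative of this function is $1-\psi'(u)/\psi'(\check u)$. Now apply
Theorem \ref{theo:id}.
\end{proof}

\section{Existence of the tree-valued process}\label{sec:exist}

It remains to see that \eqref{eq:Qq} and Definition \ref{defi} are
consistent. For nonnegative times this is \eqref{eq:pruning}, and we reach
negative times by analytic continuation. We use three classical facts.
\begin{itemize}
\item[(a)] Under $\N$, given $\pi_a\rho$, the subtrees above level $a$ form
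a Poisson measure with intensity $Z_a\N$
\cite[Sections 1.3 and 4.2]{DLG}.
\item[(b)] The sum of the processes $Z$ over the atoms of a Poisson measure
with intensity $\N$ is a $\psi$-CB started at $1$
\cite[Theorem 1.4.1]{DLG}.
\item[(c)] Let $\varphi$ be conservative, let $Z$ be a $\varphi$-CB started
at $1$ under $\mathrm P^\varphi$, and let $S_a=\int_0^aZ_b\,db$. Then
$Z_a=X_{S_a}$, where $X$ is a L\'evy process with Laplace exponent
$\varphi$ started at $1$, and $S_a$ is a finite stopping time of $X$
(Lamperti's representation, \cite[Chapter 12]{K}). If $\varphi'(0+)$ is
finite and $\lambda\ge0$, then
$\mathrm E^\varphi[\e^{-\lambda(Z_a+S_a)}]=\e^{-w(a)}$, where
$w'=\lambda-\varphi(w)$ and $w(0)=\lambda$ \cite[Chapter 5]{Li11}.
\end{itemize}
For $\theta\in\Theta$ and $a>0$, we set
$W^\theta_a=\exp(-\theta Z_a-\psi(\theta)S_a)$.

\begin{lem}\label{lem:analytic}
Fix $a,\varepsilon>0$. As a map into
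$L^1(\N[\,\cdot\,;\sigma>\varepsilon])$, $\theta\mapsto W_a^\theta$ is
continuous on $\Theta$ and analytic on $(\theta_\infty,\infty)$.
\end{lem}

\begin{proof}
We first work under $\mathrm P^\psi$. Let $\theta\in\Theta$. By (c) and the
Esscher transform at the stopping time $S_a$ \cite[Section 3.3]{K}, the
density of $\mathrm P^{\psi_\theta}$ with respect to $\mathrm P^\psi$, up
to time $a$, is $\e^{\theta}W_a^\theta$. Thus
$\mathrm E^\psi[W^\theta_a]=\e^{-\theta}$. By Scheff\'e's lemma,
$W_a^\theta$ is uniformly integrable along every sequence that converges in
$\Theta$.

If $\theta>\theta_\infty$, then $\varphi=\psi_\theta$ is analytic near $0$,
and $w\equiv0$ when $\lambda=0$. So $w(a)$ is analytic in $\lambda$ near
$0$, and $Z_a+S_a$ has a finite exponential moment under
$\mathrm P^{\psi_\theta}$. In other words,
$W^\theta_a\e^{\kappa(Z_a+S_a)}$ is $\mathrm P^\psi$-integrable for some
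$\kappa>0$. This variable dominates $|W_a^z|$ for complex $z$ close to
$\theta$.

To pass to $\N$, consider in (b) the event that exactly one atom has
$\sigma>\varepsilon$, and that the other atoms contribute at most $K$ to
$Z_a+S_a$. It has positive probability for large $K$. Given this event, the
large atom has law $\N[\,\cdot\mid\sigma>\varepsilon]$, and its pair
$(Z_a,S_a)$ is within $K$ of that of the CB. Hence the uniform
integrability and the domination both hold under
$\N[\,\cdot\,;\sigma>\varepsilon]$. The first gives continuity, and the
second gives analyticity.
\end{proof}

\begin{prop}
There exist measures $Q_q$ satisfying \eqref{eq:Qq}, and a process as in
Definition \ref{defi}.
\end{prop}

\begin{proof}
By (a), \eqref{eq:esscher} and \eqref{eq:Qu}, we have $Q_u=W_a^uQ_0$ on
$\cH_a$ for $u\ge0$. Since $W^q_a=\e^{g(q)Z_a}W_a^{\bar q}$, condition
\eqref{eq:Qq} asks for the same formula at negative times. We claim that,
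for $\theta\in\Theta$, $s\ge0$, $b\ge a$ and $\cH_a$-measurable $F$,
\begin{equation}\label{eq:consistent}
\N[W_b^\theta F(R_s)]=\N[W_a^{\theta+s}F(R_0)].
\end{equation}
By monotone convergence, we may take $F$ bounded and zero on
$\{S_a\le\varepsilon\}$. Both integrands then vanish on
$\{\sigma\le\varepsilon\}$. For $\theta\ge0$, the two sides equal
$\N^{\psi_\theta}[F(R_s)]$ and $Q_{\theta+s}[F]$, which agree by
\eqref{eq:pruning}. By Lemma \ref{lem:analytic}, they agree on all of
$\Theta$.

Choose $0=\theta_1\ge\theta_2\ge\cdots$ with
$\bigcup_n[\theta_n,\infty)=\Theta$. By \eqref{eq:consistent}, the laws of
$(\pi_n\rho^{\theta-\theta_n},\theta\ge\theta_n)$ under
$W_n^{\theta_n}\N$ form a projective sequence. By right-continuity, each of
these families is determined by countably many coordinates, with values in
a Polish space. The first law is $\sigma$-finite, so we may apply
Kolmogorov's theorem above each set of a partition into sets of finite
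measure. This gives $\bN$, under which $\cR_\theta$ has law
$W_a^\theta Q_0$ on $\cH_a$ by \eqref{eq:consistent}. Monotonicity and
right-continuity are inherited from Section \ref{sec:pruning}.
\end{proof}

\end{document}
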